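\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\PCoh}{\mathbf{PCoh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\triangleleft}
\newcommand{\rt}{\triangleright}
\newcommand{\parr}{\mathbin{\rotatebox[origin=c]{180}{\&}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The four tensor products of\\ probabilistic coherence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

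\begin{document}
\maketitle

\begin{abstract}
We classify the associative tensor products of probabilistic coherence spaces, or equivalently of finite-dimensional Banach lattices and positive operators:
\begin{itemize}
\item There are exactly four bilinear monoidal structures on probabilistic coherence spaces: the tensor and the par of linear logic, the sequential product, and its reverse.
\item A lattice tensor norm which is associative up to a constant $C$ agrees, up to a factor $C^9$, with the Fremlin norm, the Wittstock norm, or one of the two mixed norms.
\end{itemize}
In particular the sequential product is the only self-dual one, up to reversal, and no product is both commutative and self-dual. Passing to representable multicategories turns the coherence data of a monoidal structure into a property of a family of norms. Such a family has two growth exponents. A transversal design shows that each of them is $0$ or $1$, and we then prove that the exponents determine the norms.
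\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A probabilistic coherence space is a countable set, its \emph{web}, together with a convex set of non-negative vectors on it which equals its own bipolar. These spaces were introduced by Girard \cite{Girard}, and Danos and Ehrhard \cite{DE} developed them into a model of linear logic and of higher-order probabilistic computation. They form a category $\PCoh$ whose morphisms are non-negative matrices. A space with a finite web is the positive part of the unit ball of a finite-dimensional Banach lattice, and the morphisms between such spaces are the positive contractions.

Four associative products are known on $\PCoh$. The \emph{tensor} $\otimes$ and the \emph{par} $\parr$ interpret the multiplicative connectives of linear logic. For lattices they are the positive projective product of Fremlin \cite{Fremlin} and the positive injective product of Wittstock \cite{Wittstock}. The \emph{sequential product} $\lt$ was introduced in $\PCoh$ by Blute, Panangaden and Slavnov \cite{BPS} to interpret the self-dual non-commutative connective of pomset logic \cite{Retore} and of the system BV \cite{Guglielmi}. For lattices it is the mixed norm space $X(Y)$. The fourth product is its reverse $\rt$.

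For ordinary coherence spaces, Retor\'e \cite{Retore} found the sequential connective by listing the possibilities. There a multiplicative connective is given by a finite table, and the covariant ones are tensor, par and the two sequential products. No finite table is available for convex sets. One can interpolate between any two products, and there is a continuum of inequivalent functorial ones (Remark~\ref{rmk:continuum}). So it is associativity which must do the work. Yet a monoidal structure includes an associator as part of its data, and there is no evident way of listing these.

We remove that difficulty by Hermida's correspondence between monoidal categories and representable multicategories \cite{Hermida00,Hermida01}, which leads to the following identifications:

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\centering
bilinear monoidal structure $\equiv$ representable multicategory of non-negative arrays
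\end{minipage}}

\medskip
\fbox{\begin{minipage}{0.88\textwidth}
\centering
universal arrows compose $\equiv$ the norm of an array does not depend on the bracketing
\end{minipage}}
\end{center}

The question thus becomes a concrete one. Which assignments of a lattice norm $\alpha$ on $X\otimes Y$ to each pair of finite-dimensional lattices satisfy the following two conditions?
\begin{enumerate}
\item $\alpha$ is functorial for positive contractions, and is normalised on $\R\otimes\R$.
\item $(X\otimes_\alpha Y)\otimes_\alpha Z$ and $X\otimes_\alpha(Y\otimes_\alpha Z)$ have the same norm.
\end{enumerate}

We prove that the four known products are the only solutions (Theorem~\ref{thm:main}). We know of no earlier answer to this question; the related results known to us are discussed in Remark~\ref{rmk:earlier}. The theorem assumes neither symmetry, nor closedness, nor any compatibility with duality, and it is stable under weakening the second condition to an equivalence of norms. It has two main consequences:

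\begin{itemize}
\item \underline{\textbf{Classification of monoidal structures}:} $\PCoh$ has exactly four bilinear monoidal structures (Theorem~\ref{thm:monoidal}). Hence an associative bilinear interpretation of a self-dual connective must be $\lt$ or $\rt$, \emph{cf.}~\S\ref{sec:connectives}.
\item \underline{\textbf{Classification up to equivalence}:} if the two bracketings of a tensor product of sequence lattices merely contain the same arrays, then the tensor norm is equivalent to one of the four, \emph{cf.}~\S\ref{sec:sequence}.
\end{itemize}

\noindent\underline{\textbf{Overview of the paper}:}
Part~\ref{part:norms} is finite-dimensional and self-contained. In \S\ref{sec:prelim} we fix the notation for lattice tensor norms. In \S\ref{sec:exponents} we show that associativity forces the norms of the identity matrix in $\ell_\infty^n\otimes\ell_1^n$ and in $\ell_1^n\otimes\ell_\infty^n$ to grow like powers of $n$. The core of the paper is \S\ref{sec:dichotomy}, which excludes all exponents other than $0$ and $1$ (Theorem~\ref{thm:dichotomy}), and \S\ref{sec:vanishing}, which shows that two vanishing exponents force the injective norm (Theorem~\ref{thm:injective}). The classification is assembled in \S\ref{sec:classification}.

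Part~\ref{part:applications} deals with arbitrary webs. In \S\ref{sec:multicat} we reduce monoidal structures to tensor norms, and in \S\ref{sec:connectives} and \S\ref{sec:sequence} we draw the consequences stated above.

\part{Associative Tensor Norms}
\label{part:norms}

\section{Preliminaries on lattice tensor norms}
\label{sec:prelim}

In this part a \textbf{lattice} $X$ is a space $\R^I$, with $I$ finite and non-empty, equipped with a \emph{monotone} norm: $|x|\le|y|$ coordinatewise implies $\|x\|\le\|y\|$. We call $I$ the \textbf{web} of $X$ and put $\PP X=\{x\ge0:\|x\|\le1\}$. The dual lattice $X^*$ has the same web, with the standard pairing. We write $e_i$ for the basis vectors, $1_A$ for the indicator of $A\subseteq I$, and $\one$ for the lattice $\R$.

A \textbf{positive operator} is a non-negative matrix. Its norm is attained on $\PP X$. For $A\subseteq I$ the restriction $X_A$ is a lattice with dual $(X^*)_A$, and the inclusion and the coordinate projection are positive contractions. A function $J\to I$ induces positive contractions $\ell_\infty^I\to\ell_\infty^J$ and $\ell_1^J\to\ell_1^I$.

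\begin{definition}
A \textbf{tensor norm} $\alpha$ assigns to lattices $X,Y$ with webs $I,J$ a lattice $X\otimes_\alpha Y$ with web $I\times J$, in such a way that $\one\otimes_\alpha\one=\one$ and
\[
\|S\otimes T: X\otimes_\alpha Y\to X_1\otimes_\alpha Y_1\|\le\|S\|\,\|T\|
\]
for all positive operators $S:X\to X_1$ and $T:Y\to Y_1$. We write $\alpha(u;X,Y)$, or $\alpha(u)$, for the norm of $u$.

For $C\ge1$, we say that $\alpha$ is \textbf{$C$-associative} if the identity map between $(X\otimes_\alpha Y)\otimes_\alpha Z$ and $X\otimes_\alpha(Y\otimes_\alpha Z)$ has norm at most $C$ in both directions, for all $X,Y,Z$. It is \textbf{associative} if it is $1$-associative.
\end{definition}

A monotone norm is determined by its values on non-negative vectors. For $u\ge0$ the four standard tensor norms are
\begin{align*}
\eps(u)&=\max\{\ip{u}{f\otimes g}: f\in\PP X^*,\ g\in\PP Y^*\},\\
\pi(u)&=\inf\Big\{\sum_s\|x_s\|\,\|y_s\| : u\le\sum_s x_s\otimes y_s,\ x_s\ge0,\ y_s\ge0\Big\},\\
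\lt(u)&=\big\|(\|u(i,\cdot)\|_Y)_{i\in I}\big\|_X,\qquad
\rt(u)=\big\|(\|u(\cdot,j)\|_X)_{j\in J}\big\|_Y .
\end{align*}
We shall use the following elementary facts.

\begin{enumerate}
\item \underline{\textbf{Bounds}:} Functoriality for operators from and to $\one$ gives $\eps\le\alpha\le\pi$. The norms $\eps$ and $\pi$ agree on $\ell_\infty^I\otimes\ell_\infty^J$ and on $\ell_1^I\otimes\ell_1^J$. So for every $\alpha$,
\begin{equation}
\label{eq:forced}
\ell_\infty^I\otimes_\alpha\ell_\infty^J=\ell_\infty^{I\times J},\qquad
\ell_1^I\otimes_\alpha\ell_1^J=\ell_1^{I\times J}.
\end{equation}
Also $\eps(u;\ell_\infty^I,Y)=\max_i\|u(i,\cdot)\|_Y$.

\item \underline{\textbf{Duality and transposition}:} The formulae
\[
X\otimes_{\alpha'}Y=(X^*\otimes_\alpha Y^*)^*,\qquad \alpha^t(u;X,Y)=\alpha(u^t;Y,X)
\]
define tensor norms $\alpha'$ and $\alpha^t$, which are $C$-associative when $\alpha$ is. The two operations are commuting involutions. We have $\eps'=\pi$ and $\lt^t=\rt$. Optimising first over each row with its norm fixed gives $\lt'=\lt$, and hence $\rt'=\rt$.

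\item \underline{\textbf{Associativity of the examples}:} For $\pi$, the positive unit ball of either bracketing is the downward closure of the convex hull of the arrays $x\otimes y\otimes z$ with $x\in\PP X$, $y\in\PP Y$, $z\in\PP Z$. For $\lt$, either bracketing takes first the $Z$-norm, then the $Y$-norm, then the $X$-norm. The other two cases follow by duality and transposition.
\end{enumerate}

Let $\delta=\sum_i e_i\otimes e_i$ denote the identity matrix on any web, and put
\[
\lambda(X)=\lambda_\alpha(X)=\alpha(\delta;X,X^*).
\]
We call $X$ a \textbf{retract} of $Z$ if there are positive contractions $S:X\to Z$ and $P:Z\to X$ with $PS=1$. In that case $X^*$ is a retract of $Z^*$.

\begin{lemma}
\label{lem:lambda}
Let $\alpha$ be a tensor norm.
\begin{enumerate}
\item $\alpha(u;X,Y)\le\lambda(X)\,\eps(u;X,Y)$ for all $Y$ and $u$.
\item If $X$ is a retract of $Z$, then $\lambda(X)\le\lambda(Z)$.
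\end{enumerate}
\end{lemma}

\begin{proof}
An array $u\ge0$ is the matrix of a positive operator $T:X^*\to Y$ of norm $\eps(u)$, and $u=(1\otimes T)\delta$. For the second assertion, $P\otimes S^*$ sends the identity matrix of $Z$ to that of $X$.
\end{proof}

\section{The two exponents}
\label{sec:exponents}

\emph{From here to the end of \S\ref{sec:vanishing}, $\alpha$ is a $C$-associative tensor norm.}

For $u_1\in X_1\otimes Y_1$ and $u_2\in X_2\otimes Y_2$, let $u_1*u_2\in(X_1\otimes X_2)\otimes(Y_1\otimes Y_2)$ be their Kronecker product. We have no symmetry with which to shuffle the factors, but we can nest one tensor inside the other.

\begin{lemma}[Nesting]
\label{lem:nesting}
For $u_1,u_2\ge0$, both
\[
\alpha(u_1*u_2;\,X_1\otimes_\alpha X_2,\,Y_1\otimes_\pi Y_2)
\quad\text{and}\quad
\alpha(u_1*u_2;\,X_1\otimes_\pi X_2,\,Y_1\otimes_\alpha Y_2)
\]
are at most $C\alpha(u_1)\alpha(u_2)$. Consequently
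\begin{equation}
\label{eq:submult}
\lambda(X_1\otimes_\eps X_2)\le C\lambda(X_1)\lambda(X_2),\qquad
\lambda(X_1\otimes_\pi X_2)\le C\lambda(X_1)\lambda(X_2).
\end{equation}
\end{lemma}

\begin{proof}
For $y\in\PP Y_1$, the operator $y\otimes-:Y_2\to Y_1\otimes_\pi Y_2$ is a positive contraction. So
\[
N:Y_1\to X_2\otimes_\alpha(Y_1\otimes_\pi Y_2),\qquad Ny=(1\otimes(y\otimes-))u_2,
\]
is a positive operator of norm at most $\alpha(u_2)$. Rebracketing $(1\otimes N)u_1$ gives the first estimate. The second is the first for $\alpha^t$.

For \eqref{eq:submult}, take $Y_s=X_s^*$ and $u_s=\delta$. Then use $\eps\le\alpha$ and the duality between $\eps$ and $\pi$.
\end{proof}

For a finite set $A$, let $D_A$ be the diagonal of $\ell_\infty^A\otimes_\alpha\ell_1^A$. Thus
\[
\|x\|_{D_A}=\alpha(\diag x;\ell_\infty^A,\ell_1^A),\qquad
\|f\|_{D_A^*}=\alpha'(\diag f;\ell_1^A,\ell_\infty^A).
\]
By functoriality these norms are invariant under permutations and under adding zero coordinates. Lemma~\ref{lem:nesting} for $\alpha$ and $\alpha'$, together with \eqref{eq:forced}, gives
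\begin{equation}
\label{eq:Dmult}
\|x\otimes y\|_{D_{A\times B}}\le C\|x\|_{D_A}\|y\|_{D_B},\qquad
\|f\otimes g\|_{D^*_{A\times B}}\le C\|f\|_{D^*_A}\|g\|_{D^*_B}.
\end{equation}
For $|A|=n$, let $l(n)$ and $l'(n)$ be the norms of $1_A$ in $D_A$ and $D_A^*$. Then
\[
l(n)=\lambda_\alpha(\ell_\infty^n),\qquad l'(n)=\lambda_{\alpha'}(\ell_1^n).
\]
Both functions are non-decreasing, and $l(1)=l'(1)=1$. Averaging over permutations shows that $\sum_a x_a$ attains its maximum on $\PP D_A$ at a constant vector. Hence $l(n)\,l'(n)=n$.

\begin{proposition}
\label{prop:exponent}
There is a unique number $k=k(\alpha)\in[0,1]$ such that, for all $n$,
\begin{equation}
\label{eq:exponent}
C^{-1}n^k\le l(n)\le Cn^k,\qquad C^{-1}n^{1-k}\le l'(n)\le Cn^{1-k}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Dmult} and $l(n)l'(n)=n$,
\[
C^{-1}l(n)l(m)\le l(nm)\le C\,l(n)l(m).
\]
For $n\ge2$ the sequence $\log(C\,l(n^r))$ is therefore subadditive in $r$, and $\log(l(n^r)/C)$ is superadditive. So $k_n=\lim_r \log l(n^r)/\log n^r$ exists, and $l(n)/C\le n^{k_n}\le C\,l(n)$. Since $l$ is non-decreasing and $n^r\le m^{\lceil r\log n/\log m\rceil}$, we have $k_n\le k_m$ for all $n,m\ge2$. Thus $k_n$ is a constant $k$, and it lies in $[0,1]$ because $1\le l(n)\le n$.
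\end{proof}

We call $k(\alpha)$ and $k(\alpha^t)$ the \textbf{exponents} of $\alpha$. They govern the growth of $\lambda(\ell_\infty^n)$ and $\lambda(\ell_1^n)$ respectively. The second half of \eqref{eq:exponent}, for $\alpha$ and for $\alpha^t$, says that
\begin{equation}
\label{eq:dualexp}
k(\alpha'^{\,t})=1-k(\alpha),\qquad k(\alpha')=1-k(\alpha^t).
\end{equation}

\begin{remark}
Proposition~\ref{prop:exponent} is an instance of the familiar principle that a symmetric norm which is multiplicative on tensor products is an $\ell_p$ norm; see Aubrun and Nechita \cite{AN}. That principle allows every exponent in $[0,1]$. To go further we need operators out of a tensor product which are not themselves tensor products of operators.
\end{remark}

\section{The dichotomy for exponents}
\label{sec:dichotomy}

\begin{theorem}[Dichotomy]
\label{thm:dichotomy}
The exponent $k(\alpha)$ is $0$ or $1$.
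\end{theorem}

\begin{proof}
Suppose that $k=k(\alpha)<1$. Fix integers $M,s\ge2$ and a prime $q>\max(M,s)$. We construct a positive operator $P$ and estimate its norm from both sides.

\medskip
\noindent\underline{\textbf{The design}:}
Regard $[M]=\{1,\dots,M\}$ as a subset of $\F_q$. Let $\Lambda=[M]\times\F_q$ be the set of \emph{rows}, $J=\F_q^2$ the set of \emph{blocks}, and $\Phi=[M]\times J$ the set of \emph{flags}. A flag $\varphi=(a,(x,y))$ has a row, a column and a block:
\[
\rho(\varphi)=(a,x+ay)\in\Lambda,\qquad
\gamma(\varphi)=y+a\in\F_q,\qquad
\beta(\varphi)=(x,y)\in J.
\]
A block \emph{contains} the rows of its $M$ flags. Solving the linear equations gives:
\begin{itemize}
\item[(a)] $(\rho,\gamma):\Phi\to\Lambda\times\F_q$ is a bijection;
\item[(b)] $(\gamma,\beta):\Phi\to\F_q\times J$ is injective;
\item[(c)] two distinct rows are contained in at most one common block.
\end{itemize}
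Put $X=\ell_\infty^{\F_q}\otimes_\alpha\ell_1^J$. By (b) we may define a positive operator
\[
P:X\to D_\Lambda,\qquad P(e_{\gamma(\varphi)}\otimes e_{\beta(\varphi)})=e_{\rho(\varphi)},
\]
sending all other basis vectors to $0$.

\medskip
\noindent\underline{\textbf{Lower bound}:}
Consider
\[
t=\sum_{\varphi\in\Phi}e_{\rho(\varphi)}\otimes e_{\gamma(\varphi)}\otimes e_{\beta(\varphi)}.
\]
By (a), $\beta$ is a function $\Lambda\times\F_q\to J$. It induces a contraction $\ell_\infty^J\to\ell_\infty^{\Lambda\times\F_q}$, which carries $\delta\in\ell_\infty^J\otimes\ell_1^J$ to $t$. Using \eqref{eq:forced} and rebracketing,
\begin{equation}
\label{eq:t-upper}
\alpha(t;\ell_\infty^\Lambda,X)\le C\,l(q^2)\le C^2q^{2k}.
\end{equation}
Each row belongs to $q$ flags, so $(1\otimes P)t=q\,\delta$ in $\ell_\infty^\Lambda\otimes D_\Lambda$.

Now embed $D_\Lambda$ in $\ell_\infty^\Lambda\otimes_\alpha\ell_1^\Lambda$, rebracket, and restrict $\ell_\infty^{\Lambda\times\Lambda}$ to its diagonal. This sends $\delta\in\ell_\infty^\Lambda\otimes D_\Lambda$ to $\delta\in\ell_\infty^\Lambda\otimes\ell_1^\Lambda$. Hence
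\[
\alpha(\delta;\ell_\infty^\Lambda,D_\Lambda)\ge C^{-1}l(Mq)\ge C^{-2}(Mq)^k.
\]
Comparing with \eqref{eq:t-upper}, we obtain
\begin{equation}
\label{eq:P-lower}
\|P\|\ge C^{-4}M^kq^{1-k}.
\end{equation}

\medskip
\noindent\underline{\textbf{Upper bound}:}
Let $f\in\PP D_\Lambda^*$. We estimate
\[
P^*f=\sum_{\varphi\in\Phi}f(\rho(\varphi))\,e_{\gamma(\varphi)}\otimes e_{\beta(\varphi)}
\quad\text{in}\quad X^*=\ell_1^{\F_q}\otimes_{\alpha'}\ell_\infty^J .
\]
Let $B\subseteq\Lambda$ consist of $s$ rows on which $f$ is largest. Since the norm of $D_\Lambda^*$ is monotone, $f\le1$ everywhere, and
\[
f\le 1/l'(s)\le Cs^{k-1}\quad\text{outside }B.
\]
We split the sum into three parts.
\begin{itemize}
\item Let $\Phi_1$ consist of the flags whose row lies in $B$ and whose block contains no other row of $B$. Then $\beta$ is injective on $\Phi_1$. So $e_\varphi\mapsto e_{\gamma(\varphi)}$ and $e_\varphi\mapsto e_{\beta(\varphi)}$ are contractions $\ell_1^{\Phi_1}\to\ell_1^{\F_q}$ and $\ell_\infty^{\Phi_1}\to\ell_\infty^J$. Their tensor product sends $\diag(f\circ\rho|_{\Phi_1})$ to the part of the sum indexed by $\Phi_1$. By (a) and \eqref{eq:Dmult}, the norm of this part is at most
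\[
\|f\circ\rho\|_{D_\Phi^*}=\|f\otimes1_{\F_q}\|_{D^*_{\Lambda\times\F_q}}\le C\,l'(q)\le C^2q^{1-k}.
\]

\item By (c), at most $s(s-1)$ other flags have their row in $B$. They contribute at most $s^2$.

\item The remaining part is coordinatewise at most $Cs^{k-1}\sum_{a\in[M]}w_a$, where
\[
w_a=\sum_{j\in J}e_{\gamma(a,j)}\otimes e_j .
\]
The function $\gamma(a,\cdot):J\to\F_q$ induces a contraction $\ell_\infty^{\F_q}\to\ell_\infty^J$, which carries $\delta\in\ell_1^{\F_q}\otimes\ell_\infty^{\F_q}$ to $w_a$. So $\alpha'(w_a)\le l'(q)\le Cq^{1-k}$, and this part contributes at most $C^2Ms^{k-1}q^{1-k}$.
\end{itemize}
Therefore
\begin{equation}
\label{eq:P-upper}
\|P\|=\|P^*\|\le C^2(1+Ms^{k-1})\,q^{1-k}+s^2 .
\end{equation}

Divide \eqref{eq:P-lower} and \eqref{eq:P-upper} by $q^{1-k}$. Let $q\to\infty$ and then $s\to\infty$. Since $k<1$, we get $M^k\le C^6$. As $M$ was arbitrary, $k=0$.
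\end{proof}

\section{Vanishing exponents}
\label{sec:vanishing}

One vanishing exponent gives a comparison with a mixed norm.

\begin{proposition}
\label{prop:mixed}
If $k(\alpha)=0$, then $\alpha\le C\,{\lt}$. If $k(\alpha^t)=0$, then $\alpha\le C\,{\rt}$.
\end{proposition}

\begin{proof}
Let $u\ge0$ be in $X\otimes Y$, and put $x_i=\|u(i,\cdot)\|_Y$. Write $u=(\diag x\otimes1)u_0$, where every row of $u_0\ge0$ has norm at most $1$. Then $\eps(u_0;\ell_\infty^I,Y)\le1$, so $\alpha(u_0;\ell_\infty^I,Y)\le l(|I|)\le C$ by Lemma~\ref{lem:lambda}. The operator $\diag x:\ell_\infty^I\to X$ has norm $\|x\|_X=\lt(u)$. This proves the first assertion, and the second is its transpose.
\end{proof}

When both exponents vanish, we must get from $\ell_\infty^n$ and $\ell_1^n$ to an arbitrary lattice. Each rebracketing costs a factor $C$, so we can afford only a bounded number of them. The intermediate step is the following lattice. For a finite set $\Omega$ and an integer $L\ge1$, let $U=U(\Omega,L)$ have web $\Omega$ and norm
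\[
\|h\|_U=\max\big(\|h\|_\infty,\ \|h\|_1/L\big).
\]
The extreme points of $\PP U$ are the indicators $1_A$ with $|A|\le L$.

\begin{lemma}
\label{lem:U}
If $k(\alpha)=k(\alpha^t)=0$, then $\lambda(U^*)\le C^7$ for all $\Omega$ and $L$.
\end{lemma}

\begin{proof}
Let $E_1$ and $E_2$ be the lattices with web $\Omega\times\mathbb Z/L$ and norms
\[
\|x\|_{E_1}=\max_\omega\sum_r|x(\omega,r)|,\qquad
\|y\|_{E_2}=\max_r\sum_\omega|y(\omega,r)| .
\]
We claim that $U$ is a retract of $E_1\otimes_\pi E_2$. Define positive operators by
\[
Se_\omega=\frac1L\sum_r e_{(\omega,r)}\otimes e_{(\omega,r)},\qquad
(Pz)(\omega)=\sum_r z\big((\omega,r),(\omega,r)\big).
\]
Clearly $PS=1$. If $x\in\PP E_1$ and $y\in\PP E_2$, then all entries of $x$ and $y$ are at most $1$. So $P(x\otimes y)(\omega)\le\sum_r x(\omega,r)\le1$, and the sum of the entries of $P(x\otimes y)$ is at most $\sum_{\omega,r}y(\omega,r)\le L$. Thus $P$ is a contraction.

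Given $A\subseteq\Omega$ with $|A|\le L$, choose an injection $\sigma:A\to\mathbb Z/L$. For $c\in\mathbb Z/L$, let $m_c$ be the indicator of $\{(\omega,\sigma(\omega)+c):\omega\in A\}$. Then $m_c\in\PP E_1\cap\PP E_2$ and
\[
S1_A\le\frac1L\sum_c m_c\otimes m_c .
\]
Thus $S$ is a contraction, which proves the claim.

It follows that $U^*$ is a retract of $E_1^*\otimes_\eps E_2^*$. Each $E_s^*$ has the form $\ell_1^a\otimes_\pi\ell_\infty^b$, up to the order of the two coordinates. By hypothesis $\lambda(\ell_1^a)\le C$ and $\lambda(\ell_\infty^b)\le C$. So \eqref{eq:submult} gives $\lambda(E_s^*)\le C^3$, and then $\lambda(E_1^*\otimes_\eps E_2^*)\le C^7$. Lemma~\ref{lem:lambda} completes the proof.
\end{proof}

\begin{theorem}
\label{thm:injective}
If $k(\alpha)=k(\alpha^t)=0$, then $\alpha\le C^9\eps$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lambda} it is enough to prove that $\alpha(\delta;V^*,V)\le C^9$ for every lattice $V$. Let $I$ be the web of $V$, and let $\eta>0$. By compactness there are $v_1,\dots,v_m\in\PP V$, with all coordinates strictly positive, such that
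\begin{equation}
\label{eq:net}
\|f\|_{V^*}\le(1+\eta)\max_j\ip{f}{v_j}\qquad\text{for all }f\ge0 .
\end{equation}
Let $K=\max_{i,j,j'}v_{j'}(i)/v_j(i)$. These data stay fixed while the integer $L$ tends to infinity.

Put $\Omega=[L]^m$ and $U=U(\Omega,L)$. A \emph{$j$-line} is a subset of $\Omega$ obtained by fixing all coordinates except the $j$th. There are $L^{m-1}$ $j$-lines, each has $L$ points, and they partition $\Omega$. Lines of different directions share at most one point. For a $j$-line $\ell$ put $w_{j,\ell}=L^{-1}v_j\otimes1_\ell$. Let $W$ be the lattice with web $I\times\Omega$ and norm
\[
\|b\|_W=\max\{\ip{|b|}{w_{j,\ell}}: 1\le j\le m,\ \ell\text{ a $j$-line}\}.
\]
We estimate the two bracketings of
\[
t=\sum_{\omega\in\Omega}\sum_{i\in I}e_\omega\otimes e_{(i,\omega)}\otimes e_i\ \in\ U^*\otimes W\otimes V .
\]

\medskip
\noindent\underline{\textbf{The right bracketing}:}
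We have $t=(1\otimes F)\delta$, where $\delta\in U^*\otimes U$ and
\[
F:U\to W\otimes_\alpha V,\qquad Fe_\omega=\sum_i e_{(i,\omega)}\otimes e_i .
\]
To bound $\|F\|$, let $A\subseteq\Omega$ with $|A|\le L$. Call a line \emph{heavy} if it contains more than $\sqrt L$ points of $A$. There are at most $\sqrt L$ heavy lines in each direction. Partition $A$ into sets $A_0,A_1,\dots,A_m$, where $A_0$ consists of the points of $A$ on no heavy line, and $A_j$ is covered by the heavy $j$-lines for $j\ge1$. Then
\begin{equation}
\label{eq:lines}
|A_j\cap\ell|\le\sqrt L\qquad\text{whenever $\ell$ is a $j'$-line with }j'\ne j .
\end{equation}
For $j=0$ this holds by the definition of a heavy line. For $j\ge1$ it holds because $\ell$ meets each heavy $j$-line at most once.

Put $v_0=v_1$. For $0\le j\le m$, define positive operators $\Psi_j:\ell_1^I\to W$ and $Q_j:\ell_\infty^I\to V$ by
\[
\Psi_je_i=\frac1{v_j(i)}\sum_{\omega\in A_j}e_{(i,\omega)},\qquad Q_je_i=v_j(i)\,e_i .
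\]
Then $F1_{A_j}=(\Psi_j\otimes Q_j)\delta$, and $\|Q_j\|=\|v_j\|\le1$. For a $j'$-line $\ell$,
\[
\ip{\Psi_je_i}{w_{j',\ell}}=\frac{v_{j'}(i)}{v_j(i)}\cdot\frac{|A_j\cap\ell|}{L}.
\]
This is at most $|A_j|/L$ if $j'=j$, and at most $K/\sqrt L$ otherwise, by \eqref{eq:lines}. So $\|\Psi_j\|\le|A_j|/L+K/\sqrt L$. Since $\lambda(\ell_1^I)\le C$, summing over $j$ gives
\[
\alpha(F1_A)\le C\big(1+(m+1)K/\sqrt L\big).
\]
This bounds $\|F\|$. By Lemma~\ref{lem:U},
\begin{equation}
\label{eq:right}
\alpha(t;U^*,W\otimes_\alpha V)\le C^8\big(1+(m+1)K/\sqrt L\big).
\end{equation}

\medskip
\noindent\underline{\textbf{The left bracketing}:}
Define a positive operator $R:U^*\otimes_\alpha W\to V^*$ by
\[
(Rz)(i)=L^{-m}\sum_{\omega\in\Omega}z\big(\omega,(i,\omega)\big).
\]
Then $(R\otimes1)t=\delta$. For $z\ge0$ and each $j$, summing over the $j$-lines $\ell$ gives
\[
\ip{Rz}{v_j}\le L^{1-m}\sum_\ell\ip{z}{1_\ell\otimes w_{j,\ell}}\le\eps(z;U^*,W)\le\alpha(z;U^*,W),
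\]
because $1_\ell\in\PP U$ and $w_{j,\ell}\in\PP W^*$. By \eqref{eq:net}, $\|R\|\le1+\eta$. Therefore
\begin{equation}
\label{eq:left}
\alpha(\delta;V^*,V)\le(1+\eta)\,\alpha(t;U^*\otimes_\alpha W,V).
\end{equation}

By $C$-associativity, \eqref{eq:right} and \eqref{eq:left} give
\[
\alpha(\delta;V^*,V)\le(1+\eta)\,C^9\big(1+(m+1)K/\sqrt L\big).
\]
Let $L\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Classification of tensor norms}
\label{sec:classification}

\begin{theorem}[Classification of associative tensor norms]
\label{thm:main}
Let $\alpha$ be a $C$-associative tensor norm on finite-dimensional lattices. Exactly one of the following cases occurs, and the estimates hold for all pairs of lattices.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$k(\alpha)$ & $k(\alpha^t)$ & estimate\\
\hline
$0$ & $0$ & $\eps\le\alpha\le C^9\eps$\\
$0$ & $1$ & $C^{-1}{\lt}\le\alpha\le C\,{\lt}$\\
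$1$ & $0$ & $C^{-1}{\rt}\le\alpha\le C\,{\rt}$\\
$1$ & $1$ & $C^{-9}\pi\le\alpha\le\pi$\\
\hline
\end{tabular}
\end{center}
In particular, the associative tensor norms are exactly $\eps$, $\lt$, $\rt$ and $\pi$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:dichotomy}, applied to $\alpha$ and $\alpha^t$, leaves these four pairs of exponents. The first case is Theorem~\ref{thm:injective}. In the last case both exponents of $\alpha'$ vanish, by \eqref{eq:dualexp}. So $\alpha'\le C^9\eps$, which dualises to $\alpha\ge C^{-9}\pi$.

In the second case $k(\alpha)=0$, and $k(\alpha')=0$ by \eqref{eq:dualexp}. Proposition~\ref{prop:mixed} gives $\alpha\le C\,{\lt}$ and $\alpha'\le C\,{\lt}$. Since $\lt'=\lt$, the latter means $\alpha\ge C^{-1}{\lt}$. The third case is the transpose of the second.

The four norms are associative by \S\ref{sec:prelim}. They are distinct, since the pair $(\lambda(\ell_\infty^n),\lambda(\ell_1^n))$ equals $(1,1)$, $(1,n)$, $(n,1)$ and $(n,n)$ for $\eps$, $\lt$, $\rt$ and $\pi$ respectively.
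\end{proof}

\begin{remark}
\label{rmk:continuum}
Functoriality alone permits every exponent. For $0<\theta<1$, let the positive unit ball of $\alpha_\theta$ consist of the arrays $w\ge0$ with $w\le u^{1-\theta}v^\theta$ coordinatewise, for some $u,v\ge0$ with $\eps(u)\le1$ and $\pi(v)\le1$. This is Calder\'on's product \cite{Calderon}. H\"older's inequality shows that $\alpha_\theta$ is a tensor norm, and that $\alpha_\theta(\delta;\ell_\infty^n,\ell_1^n)=n^\theta$. These norms are pairwise inequivalent, and by Theorem~\ref{thm:dichotomy} none of them is $C$-associative for any $C$.
\end{remark}

\begin{remark}
\label{rmk:earlier}
The closest classification known to us is that of Retor\'e \cite{Retore}, which concerns connectives of ordinary coherence spaces given by a table. Theorem~\ref{thm:main} shows that the same list survives in the probabilistic setting, with associativity in place of the table. Foltz, Lair and Kelly \cite{FLK} classified the monoidal structures on several categories, but under the hypothesis that they are biclosed. We cannot assume this, since of our four products only $\pi$ preserves coproducts in both variables.

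Netzer \cite{Netzer} described all functorial tensor products of finite-dimensional cones and proved that a self-dual one exists, without imposing associativity. For Banach spaces, Montgomery-Smith and Saab \cite[Remark 14]{MS} showed that a particular tensor norm, $\gamma_2^*$, is not associative. Neither result applies to lattices, where only positive operators act.
\end{remark}

\part{Applications to Probabilistic Coherence Spaces}
\label{part:applications}

\section{Monoidal structures and representable multicategories}
\label{sec:multicat}

For a countable set $I$ and $P\subseteq\R_+^I$, put $P^\perp=\{f\in\R_+^I:\ip{x}{f}\le1\text{ for all }x\in P\}$. A \textbf{probabilistic coherence space} $X$ consists of a countable web $I$ and a set $\PP X=(\PP X)^{\perp\perp}\subseteq\R_+^I$ such that $0<\sup_{x\in\PP X}x_i<\infty$ for each $i\in I$. A morphism $X\to Y$ is a non-negative matrix which maps $\PP X$ into $\PP Y$. The dual $X^\perp$ has the same web and $\PP X^\perp=(\PP X)^\perp$. See \cite{Girard,DE}.

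By the bipolar theorem, the spaces with finite non-empty webs are the lattices of Part~\ref{part:norms}. Every $X$ has finite restrictions $X_A$, which are retracts of $X$. By monotone convergence,
\begin{equation}
\label{eq:fatou}
x\in\PP X\quad\Longleftrightarrow\quad x|_A\in\PP X_A\ \text{ for every finite }A\subseteq I .
\end{equation}

A tensor norm $\alpha$ extends to $\PCoh$: we declare $u\in\PP(X\otimes_\alpha Y)$ when $u|_{A\times B}\in\PP(X_A\otimes_\alpha Y_B)$ for all finite $A$ and $B$. This set is an intersection of polars, and so equals its bipolar. Approximating matrices by their finite truncations shows that the extension is functorial. Every finite subset of a product of webs lies in a finite rectangle, so the extension is associative when $\alpha$ is. The extensions of $\pi$, $\eps$, $\lt$ and $\rt$ are the products $\otimes$, $\parr$, $\lt$ and $\rt$ of the introduction.

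\begin{definition}
A monoidal structure $\boxtimes$ on $\PCoh$ is \textbf{bilinear} if
\[
\Big(\sum_n c_nS_n\Big)\boxtimes T=\sum_n c_n(S_n\boxtimes T)
\]
for every countable family of morphisms $S_n$ and scalars $c_n\ge0$ such that $\sum_n c_nS_n$ is a morphism, and likewise in the second variable. Two monoidal structures are \textbf{isomorphic} if the identity functor can be made strong monoidal from one to the other.
\end{definition}

Nothing is assumed about the web of $X\boxtimes Y$, the unit object, or the associator. Bilinearity serves to exclude additive structures such as the cartesian product.

We recall from \cite{Hermida00,Hermida01} the multicategory underlying a monoidal category. Its arrows $X_1,\dots,X_n\to Y$ are the morphisms $X_1\boxtimes\dots\boxtimes X_n\to Y$. It is \emph{representable}: every list of objects is the source of a universal arrow, and composites of universal arrows are universal. The associator and the unitors are the unique isomorphisms which compare universal arrows with the same source.

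\begin{proposition}
\label{prop:reduction}
Every bilinear monoidal structure on $\PCoh$ is isomorphic to the extension of an associative tensor norm, with unit $\one$ and with identity matrices as associator and unitors.
\end{proposition}

\begin{proof}
Call a matrix \emph{bounded} if it is a positive multiple of a morphism. By homogeneity $\boxtimes$ extends to a bilinear monoidal structure on the category of bounded matrices. For each $i$ in the web of $X$ we have bounded matrices $e_i:\one\to X$ and $e_i^*:X\to\one$, and $\sum_ie_ie_i^*=1_X$. Put $Z=\one\boxtimes\one$ and
\[
\iota_{ij}=e_i\boxtimes e_j:Z\to X\boxtimes Y,\qquad p_{ij}=e_i^*\boxtimes e_j^*:X\boxtimes Y\to Z .
\]
Bilinearity gives
\begin{equation}
\label{eq:biproduct}
p_{ij}\iota_{ij}=1_Z,\qquad p_{ij}\iota_{i'j'}=0\ \text{ if }(i,j)\ne(i',j'),\qquad \sum_{i,j}\iota_{ij}p_{ij}=1 .
\end{equation}

\medskip
\noindent\underline{\textbf{The unit}:}
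Take $X$ to be the unit object $E$, and $Y=\one$. Since $E\boxtimes\one\cong\one$, the idempotents $\iota_{ij}p_{ij}$ are scalars, equal to $0$ or $1$, with sum $1$. Each of them is non-zero exactly when the web of $Z$ is non-empty. So the web of $E$ has one point, and $E\cong\one$. We may therefore assume $E=\one$, and identify $Z$ with $\one$ by the unitor.

\medskip
\noindent\underline{\textbf{Universal arrows}:}
Now \eqref{eq:biproduct} says that the columns $\iota_{ij}$ and the rows $p_{ij}$ form mutually inverse non-negative matrices $\iota$ and $p$. Such matrices are monomial. Indeed, for a fixed $(i,j)$ the equation $\iota p=1$ forces any point in the support of $\iota_{ij}$ to equal any point in the support of $p_{ij}$. Both supports are non-empty, so they are the same singleton. The resulting map from $I\times J$ to the web of $X\boxtimes Y$ is injective because $p\iota=1$, and surjective because $\iota p=1$. Transporting the structure along $\iota$, we may assume that $X\boxtimes Y$ has web $I\times J$ and that $\iota$ is the identity matrix.

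Consider the underlying multicategory of bounded matrices. Its nullary arrows into $Y$ are the positive multiples of vectors in $\PP Y$. To an arrow $f:X_1,\dots,X_n\to Y$ we assign the array whose entry at $(i_1,\dots,i_n)$ is the vector $f\circ(e_{i_1},\dots,e_{i_n})$. Composition is associative, and is countably linear in each argument. Expanding nullary arrows in the basis, we see that the array of a composite is obtained by substitution of arrays.

The universal arrow $u:X,Y\to X\boxtimes Y$ has array $\iota$, which is the identity. The equation $(S\boxtimes T)\circ u=u\circ(S,T)$ then shows that $S\boxtimes T$ is the Kronecker product. Hence $\boxtimes$ restricts to a tensor norm $\alpha$ on finite webs.

\medskip
\noindent\underline{\textbf{The coherence data}:}
By representability, $u\circ(u,1)$ and $u\circ(1,u)$ are universal arrows with the same source. Both have the identity array. The associator carries one to the other, so it is the identity matrix. Since it is an isomorphism in $\PCoh$, the norm $\alpha$ is associative. Likewise, the inverse unitors are obtained by composing $u$ with the nullary universal arrow $1\in\PP\one$, so they are identity matrices.

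Finally, functoriality for coordinate inclusions and projections gives $(X\boxtimes Y)_{A\times B}=X_A\boxtimes Y_B$ for finite $A$ and $B$. By \eqref{eq:fatou}, $\boxtimes$ is the extension of $\alpha$.
\end{proof}

\begin{theorem}[Classification of monoidal structures]
\label{thm:monoidal}
Up to isomorphism, the bilinear monoidal structures on $\PCoh$ are exactly
\begin{center}
\fbox{$\quad\otimes,\qquad\parr,\qquad\lt,\qquad\rt.\quad$}
\end{center}
The same holds for the category of finite-dimensional Banach lattices and positive contractions.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop:reduction} with Theorem~\ref{thm:main}. The proof of the proposition applies unchanged to the full subcategory of finite webs.

It remains to see that the four structures are not isomorphic. A natural isomorphism $X\otimes_\alpha Y\to X\otimes_\beta Y$ is the identity for $X=Y=\one$, since $\one$ has no other automorphism. Naturality for morphisms out of $\one$ then makes every component the identity matrix, so $\alpha=\beta$.
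\end{proof}

\section{Commutativity and self-duality}
\label{sec:connectives}

Call $\boxtimes$ \textbf{commutative} if there is a natural isomorphism $X\boxtimes Y\cong Y\boxtimes X$, and \textbf{self-dual} if there is a natural isomorphism $X^\perp\boxtimes Y^\perp\cong(X\boxtimes Y)^\perp$. We impose no coherence conditions on either.

\begin{corollary}[Uniqueness of the connectives]
\label{cor:connectives}
Among bilinear monoidal structures on $\PCoh$, up to isomorphism:
\begin{enumerate}
\item the commutative ones are $\otimes$ and $\parr$;
\item the self-dual ones are $\lt$ and $\rt$;
\item the only one which admits natural transformations from both $\lt$ and $\rt$, with invertible components at $(\one,\one)$, is $\parr$.
\end{enumerate}
In particular, none is both commutative and self-dual.
\end{corollary}

\begin{proof}
We may assume that the structure is given by an associative tensor norm $\alpha$. As in the proof of Theorem~\ref{thm:monoidal}, each natural transformation in question is determined by its component at $(\one,\one)$, which is the identity. So the three conditions say respectively that $\alpha=\alpha^t$, that $\alpha=\alpha'$, and that $\alpha\le\lt$ and $\alpha\le\rt$. The last condition forces both exponents to vanish. Now apply Theorem~\ref{thm:main}.
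\end{proof}

\begin{remark}
The second assertion shows that the interpretation of the sequential connective of BV given in \cite{BPS} is forced, up to reversal, by bilinearity, associativity and self-duality. The third concerns the convex hull of $\PP(X\lt Y)$ and $\PP(X\rt Y)$, which describes two processes run in a random order. The only associative tensor product which contains this convex hull for all $X$ and $Y$ is the par.
\end{remark}

\section{Sequence lattices up to equivalence}
\label{sec:sequence}

A probabilistic coherence space $X$ defines a Banach sequence lattice $\mathcal E(X)$. It consists of the real sequences $x$ for which $\|x\|=\sup_A\|x|_A\|_{X_A}$ is finite, where $A$ ranges over the finite subsets of the web. Two tensor norms are \textbf{equivalent} if each is at most a constant multiple of the other, with a constant which does not depend on the lattices.

\begin{corollary}[Classification up to equivalence]
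\label{cor:equivalence}
For a tensor norm $\alpha$ the following are equivalent:
\begin{enumerate}
\item for all $X,Y,Z$ in $\PCoh$, the spaces $\mathcal E((X\otimes_\alpha Y)\otimes_\alpha Z)$ and $\mathcal E(X\otimes_\alpha(Y\otimes_\alpha Z))$ contain the same arrays;
\item $\alpha$ is $C$-associative for some $C$;
\item $\alpha$ is equivalent to one of $\eps$, $\lt$, $\rt$, $\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that (2) fails. Then there are finite-dimensional lattices $X_n,Y_n,Z_n$ and arrays $t_n\ge0$ which have norm at most $2^{-n}$ in one bracketing and at least $n$ in the other. Passing to a subsequence, we may assume that the small norm always occurs in the same bracketing. Let $X,Y,Z$ be the $\ell_1$-sums of these lattices, and let $t=\sum_nt_n$, a sum of disjointly supported arrays. The norm of $t$ is at most $1$ in the first bracketing, and by monotonicity it is infinite in the second. So (1) implies (2).

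Theorem~\ref{thm:main} shows that (2) implies (3). If $\alpha$ is equivalent to an associative norm $\beta$, then by functoriality each bracketing for $\alpha$ is equivalent, uniformly in the lattices, to the same bracketing for $\beta$. Taking suprema over finite restrictions gives (1).
\end{proof}

\end{document}
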